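\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sym}{\mathrm{sym}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The pluricomplex isoperimetric constant]{The B{\l}ocki--Zwonek conjecture and the pluricomplex isoperimetric constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the volume $V(t)$ of the sublevel set $\{G<t\}$ of the pluricomplex Green function of a domain $X\subset\C^n$. B{\l}ocki and Zwonek conjectured that $e^{-2nt}V(t)$ is nondecreasing when $X$ is pseudoconvex, which amounts to the inequality $\oint_{\partial X}|\nabla G|^{-1}\geq 2n|X|$. We disprove this for every $n\geq2$, with strongly convex domains arbitrarily close to the ball. Moreover we find what replaces $2n$. On convex domains the inequality holds with the constant $n$, on centrally symmetric convex domains it holds with $4n/\pi$, and both constants are asymptotically sharp. On pseudoconvex domains the monotonicity fails for every positive exponent. The examples near the ball come from a boundary identity for the polarized Monge--Amp\`ere operator, in the spirit of the work of Y.~Wang and H.~Xu on the complex $k$-Hessian functional.
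\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $X\subset\C$ be a bounded smooth domain with boundary $M=\partial X$, and let $G<0$ be its Green function with pole at $w\in X$. Since $\oint_M|\nabla G|\,d\mu=2\pi$, the Cauchy--Schwarz inequality and the classical isoperimetric inequality give
\begin{equation}\label{model}
\oint_M\frac{d\mu}{|\nabla G|}\geq 2|X|.
\end{equation}
Here $|X|$ is the Lebesgue measure of $X$ and $d\mu$ is the surface measure on $M$. Set
\[
X_t:=\{G<t\},\qquad V(t):=|X_t|,\qquad t\leq 0.
\]
The left-hand side of \eqref{model} is $V'(0)$. Applied to the sublevel sets, \eqref{model} says that $e^{-2t}V(t)$ is nondecreasing.

In several variables, with $G$ the pluricomplex Green function, the function $V$ controls the Bergman kernel $\mathcal K_X$. B{\l}ocki \cite{Bl14} proved that
\begin{equation}\label{Bergman}
\mathcal K_X(w,w)\geq \frac{1}{e^{-2nt}V(t)}
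\end{equation}
for every pseudoconvex $X\subset\C^n$ and every $t\leq0$. When $n=1$, the limit $t\to-\infty$ is the Suita conjecture, first established in \cite{Bl13}. In higher dimensions, B{\l}ocki and Zwonek \cite{BZ} obtained in the limit a lower bound for the kernel in terms of the volume of the Azukawa indicatrix. Estimate \eqref{Bergman} also enters B{\l}ocki's version \cite{Bl14} of Nazarov's proof \cite{Naz} of the Bourgain--Milman inequality.

In \cite{BZ}, B{\l}ocki and Zwonek proved the one-dimensional monotonicity recalled above. They conjectured that $e^{-2nt}V(t)$ is nondecreasing for every pseudoconvex $X\subset\C^n$, and they reformulated the conjecture as the \emph{pluricomplex isoperimetric inequality}
\begin{equation}\label{conj}
\oint_M\frac{d\mu}{|\nabla G|}\geq 2n|X|.
\end{equation}
Equality holds for balanced domains with the pole at the center. The stronger guess that $\log V$ is convex was disproved by Forn{\ae}ss already for $n=1$ (see also \cite{ACL}), and {\AA}hag and Czy\.z \cite{AC} showed that the analogue for two poles fails. To our knowledge the monotonicity conjecture itself has remained open for every $n\geq2$, even for convex domains.

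Two questions arise. Is \eqref{conj} true, at least for convex domains? If it is not, what is the correct constant? The purpose of this article is to answer the first question in every dimension and the second to leading order in $n$.

Throughout, a \emph{strongly convex} domain is bounded and smooth, with positive definite second fundamental form. Define
\[
c_n:=\inf\ \frac1{|X|}\oint_M\frac{d\mu}{|\nabla G|},
\]
where the infimum is over all strongly convex $X\subset\C^n$ and all poles $w\in X$. Let $c_n^{\sym}\geq c_n$ be the same infimum over domains that are centrally symmetric about the pole. The conjecture predicts $c_n=c_n^{\sym}=2n$. Our main result is the following.

\begin{thm}\label{thm:main}
For every $n\geq2$,
\begin{equation}\label{fixed n}
n\leq c_n<2n,\qquad \frac{4n}{\pi}\leq c_n^{\sym}<2n.
\end{equation}
In fact \eqref{conj} fails for some centrally symmetric strongly convex domains with real-analytic boundary, arbitrarily $C^\infty$-close to the unit ball. Moreover,
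\begin{equation}\label{large n}
\lim_{n\to\infty}\frac{c_n}{n}=1,\qquad \lim_{n\to\infty}\frac{c_n^{\sym}}{n}=\frac4\pi .
\end{equation}
\end{thm}

In terms of $V$, the function $e^{-nt}V(t)$ is nondecreasing on every bounded convex domain, and for large $n$ the exponent $n$ cannot be raised to $(1+\eps)n$; see Lemma \ref{lem:sublevel}. Without convexity no exponent survives.

\begin{thm}\label{thm:pscx}
Let $n\geq2$ and $c>0$. There are a bounded, star-shaped, strongly pseudoconvex domain $X\subset\C^n$ with real-analytic boundary and a pole $w\in X$ such that $V(-1)>e^{-c}V(0)$.
\end{thm}

Our boundary identity is related to an idea of Wang and Xu \cite{WX}, and of Case and Wang \cite{CW} in the real setting. One polarizes a Hessian operator and adds a boundary term which makes the resulting multilinear form symmetric. Variations can then be moved from one slot to another, and the boundary term carries the Levi curvature. We apply the classical symmetry in two slots to the variation of $G$ under dilations.

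Place the pole at the origin. Let $\nu$ be the outward unit normal along $M$ and let $p=\langle z,\nu\rangle$, where $\langle\cdot,\cdot\rangle$ is the real inner product. Let $K$ be the product of the eigenvalues of the Levi form of $M$, normalized so that $K=1$ on the unit sphere.

\begin{prop}\label{main prop}
If $X\subset\C^n$ is strongly convex and $w=0\in X$, then
\begin{equation}\label{deficit}
\oint_M\frac{d\mu}{|\nabla G|}-2n|X|
=\oint_M\bigl(1-p|\nabla G|\bigr)\bigl(1-K|\nabla G|^{n+1}\bigr)\frac{d\mu}{|\nabla G|}.
\end{equation}
\end{prop}

Here is how this leads to Theorem \ref{thm:main}. Both factors in \eqref{deficit} vanish on the unit ball, so the second variation of the deficit depends only on the first variation of $G$. On spherical harmonics of bidegree $(k,l)$ with $k>l\geq2$ the two factors have opposite signs, and \eqref{conj} fails.

The proof of Proposition \ref{main prop} also indicates where to look for the worst case. It shows that $h=p|\nabla G|$ has mean $1$ with respect to $K|\nabla G|^nd\mu$, whereas \eqref{conj} concerns the mean of $1/h$ with respect to $p\,d\mu$. Convexity gives $h\leq2$, and so $c_n\geq n$. This can be nearly sharp only if the two measures are nearly singular to each other. We obtain \eqref{large n} from Gaussian random polytopes, a source of extremal examples which goes back to Gluskin \cite{Gl}, by constructing analytic discs through most of their points.

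\begin{rmk}
The lower bounds in \eqref{fixed n} are the easy part of Theorem \ref{thm:main}. They come from comparison with a half-plane or a strip, as do the estimates for the Kobayashi indicatrix in \cite{Bl14,BZ}. For the Monge--Amp\`ere operator, the symmetry we use is the integration by parts behind Demailly's Lelong--Jensen formula, and $K|\nabla G|^nd\mu$ is a multiple of his boundary measure \cite{Dem}. We do not determine the exact value of $c_n$ for any fixed $n\geq 2$.
\end{rmk}

The plan of the article is as follows. Section \ref{sec:bg} collects facts about the Green function and the polarized Monge--Amp\`ere operator. Section \ref{sec:prop} contains the proof of Proposition \ref{main prop}. We prove \eqref{fixed n} in Section \ref{sec:fixed} and \eqref{large n} in Section \ref{sec:large}. Theorem \ref{thm:pscx} is proved in Section \ref{sec:pscx}.

\section{Preliminaries}\label{sec:bg}

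We write $\D$ for the unit disc, $d^c=i(\bar\partial-\partial)$, and $D^{1,1}u(\xi)=\sum u_{i\bar j}\xi_i\bar\xi_j$ for the complex Hessian. Except in Section \ref{sec:pscx}, the pole is the origin.

\subsection{The Green function of a convex domain}
The pluricomplex Green function of a bounded domain $X$ with pole $w$ is
\[
G:=\sup\{u: u<0\text{ is plurisubharmonic in }X,\ u\leq\log|z-w|+O(1)\}.
\]
It is itself a member of this family. If $\varphi\colon\D\to X$ is holomorphic and $\varphi(0)=w$, the maximum principle gives
\begin{equation}\label{Schwarz}
G(\varphi(\zeta))\leq\log|\zeta|.
\end{equation}
If domains increase to $X$, their Green functions decrease to $G$. We use the following theorem of Lempert \cite{Lem}; see also \cite{JP}.

\begin{thm}[Lempert]\label{thm:Lempert}
Let $X\ni0$ be a bounded convex domain. For each $z\in X\setminus\{0\}$ there is a holomorphic map $\varphi\colon\D\to X$ with $\varphi(0)=0$, $\varphi(e^{G(z)})=z$ and $G(\varphi(\zeta))=\log|\zeta|$ on $\D$. If $X$ is strongly convex, then $G\in C^\infty(\overline X\setminus\{0\})$, $G=0$ on $M$, and on $\overline X\setminus\{0\}$ we have $dG\neq0$ and $(dd^cG)^n=0$.
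\end{thm}

\begin{lemma}\label{lem:sublevel}
If $X$ is strongly convex and $t<0$, then $X_t$ is strongly convex and its Green function is $G-t$. Consequently $e^{-c_nt}V(t)$ is nondecreasing for every bounded convex $X$. The same holds with $c_n^{\sym}$ if $X=-X$.
\end{lemma}

\begin{proof}
The function $G-t$ is a competitor for the Green function of $X_t$. It is the largest one, by \eqref{Schwarz} applied to the discs $\varphi(e^t\zeta)$ with $\varphi$ as in Theorem \ref{thm:Lempert}.

Strong convexity gives an $\eta>0$ such that $\frac12(x+y)+\eta|x-y|^2v\in X$ whenever $x,y\in X$ and $|v|\leq1$. Given $z_1,z_2\in X_t$, choose $r<e^t$ and discs $\varphi_j\colon\D\to X$ with $\varphi_j(0)=0$ and $\varphi_j(r)=z_j$. Let $\ell$ be a complex linear form of norm one with $\ell(z_1-z_2)=|z_1-z_2|$. The disc
\[
\tfrac12(\varphi_1+\varphi_2)+\eta\,\ell(\varphi_1-\varphi_2)^2\,v
\]
lies in $X$ and sends $0$ to $0$. By \eqref{Schwarz}, $\frac12(z_1+z_2)+\eta|z_1-z_2|^2v\in X_t$. As $\partial X_t$ is smooth, $X_t$ is strongly convex.

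The coarea formula now gives $V'(t)=\oint_{\partial X_t}|\nabla G|^{-1}d\mu\geq c_nV(t)$. A general bounded convex domain is an increasing union of strongly convex ones, and $V(t)$ converges along the exhaustion. If $X=-X$, all the domains involved can be taken symmetric.
\end{proof}

We treat the general and the symmetric case together, by means of a model domain $D\subset\C$, a conformal map $\chi\colon D\to\D$ fixing $0$, and a number $\theta$:
\begin{equation}\label{models}
\begin{aligned}
&\text{general case:}& D&=\{\Real\zeta<1\},& \chi(\zeta)&=\zeta/(2-\zeta),& \theta&=2;\\
&\text{symmetric case:}& D&=\{|\Real\zeta|<1\},& \chi(\zeta)&=\tan(\pi\zeta/4),& \theta&=\pi/2.
\end{aligned}
\end{equation}
In both cases $\chi(1)=1$ and $\theta=\chi'(1)=\max_{\partial D}|\chi'|$.

\begin{lemma}\label{lem:halfplane}
If $X$ is strongly convex, then $p|\nabla G|\leq2$ on $M$. If also $X=-X$, then $p|\nabla G|\leq\pi/2$.
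\end{lemma}

\begin{proof}
Fix $z_0\in M$, and evaluate $\nu$ and $p$ at $z_0$. The form $\ell(z)=p^{-1}\sum z_j\bar\nu_j$ maps $X$ into $D$, and $\ell(z_0)\in\partial D$. Thus $\log|\chi\circ\ell|\leq G$ in $X$, and both sides vanish at $z_0$. Hence
\[
|\nabla G|(z_0)=G_\nu(z_0)\leq\partial_\nu\log|\chi\circ\ell|(z_0)\leq\theta/p.\qedhere
\]
\end{proof}

\subsection{The polarized Monge--Amp\`ere operator}
Let $U\subset\C^n$ be a bounded smooth domain, let $u,v,w^1,\dots,w^{n-1}\in C^\infty(\overline U)$, and put $T=dd^cw^1\wedge\dots\wedge dd^cw^{n-1}$. The form $T$ is closed; this is the divergence-free property of the polarized Newton tensor used in \cite{WX}. By Stokes' theorem,
\begin{equation}\label{form}
\mathcal L(u,v):=-\int_Uu\,dd^cv\wedge T+\oint_{\partial U}u\,d^cv\wedge T=\int_Udu\wedge d^cv\wedge T .
\end{equation}
Since $T$ has bidegree $(n-1,n-1)$, it follows that $\mathcal L(u,v)=\mathcal L(v,u)$.

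If $\rho$ is a defining function for a hypersurface $M$ with complex tangent space $\mathcal H$, then
\begin{equation}\label{Levi}
K=\frac{\det\bigl(2D^{1,1}\rho|_{\mathcal H}\bigr)}{|\nabla\rho|^{n-1}}.
\end{equation}
Diagonalizing $D^{1,1}\rho|_{\mathcal H}$ at a point, we find that on $M$
\begin{equation}\label{density}
d^c\rho\wedge(dd^c\rho)^{n-1}=2^{n-1}(n-1)!\,K|\nabla\rho|^n\,d\mu .
\end{equation}

\section{Proof of Proposition \ref{main prop}}\label{sec:prop}

Set $h:=\langle z,\nabla G\rangle$ on $\overline X\setminus\{0\}$. Thus $h=p|\nabla G|$ on $M$.

\begin{lemma}\label{lem:pole}
We have $h=1+O(e^t)$ on $\partial X_t$ as $t\to-\infty$.
\end{lemma}

\begin{proof}
By \eqref{Schwarz}, the convex domain $X_t$ contains a ball of radius $ce^t$ about $0$. So Lemmas \ref{lem:sublevel} and \ref{lem:halfplane} give $|\nabla G|\leq Ce^{-t}$ on $\partial X_t$. Let $z\in\partial X_t$, put $r=e^t$, and take $\varphi$ as in Theorem \ref{thm:Lempert}. Differentiating $G(\varphi(\zeta))=\log|\zeta|$ along the real axis gives $\langle r\varphi'(r),\nabla G(z)\rangle=1$. Since $X$ is bounded, the Cauchy estimates give $|z-r\varphi'(r)|\leq Cr^2$ for $r\leq1/2$. The lemma follows.
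\end{proof}

\begin{proof}[Proof of Proposition \ref{main prop}]
Put $T=(dd^cG)^{n-1}$. For each $s$, the function $G(e^sz)$ solves the homogeneous Monge--Amp\`ere equation. Differentiating at $s=0$, we obtain
\[
dd^ch\wedge T=0=dd^cG\wedge T .
\]
We use \eqref{form} on $U=\{t<G<0\}$ with the functions $1$, $G$ and $h$. For these, the interior term in the definition of $\mathcal L$ vanishes. The identities $\mathcal L(1,G)=\mathcal L(G,1)$ and $\mathcal L(1,h)=\mathcal L(h,1)$ show that
\[
\alpha:=\oint_{\partial X_t}d^cG\wedge T\qquad\text{and}\qquad \gamma:=\oint_{\partial X_t}d^ch\wedge T
\]
do not depend on $t\leq0$. The identity $\mathcal L(h,G)=\mathcal L(G,h)$ reads
\[
\oint_Mh\,d^cG\wedge T-\oint_{\partial X_t}h\,d^cG\wedge T=-t\gamma .
\]
By \eqref{density}, $d^cG\wedge T$ is a positive measure on $\partial X_t$. So the second integral tends to $\alpha$ as $t\to-\infty$, by Lemma \ref{lem:pole}. Hence $\gamma=0$ and the first integral equals $\alpha$. In view of \eqref{density}, this means that
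\begin{equation}\label{mean one}
\oint_M(1-h)K|\nabla G|^n\,d\mu=0 .
\end{equation}
On the other hand $2n|X|=\oint_Mp\,d\mu$, so the left-hand side of \eqref{deficit} equals $\oint_M(1-h)|\nabla G|^{-1}d\mu$. Subtracting \eqref{mean one} gives \eqref{deficit}.
\end{proof}

\section{Proof of Theorem \ref{thm:main} for fixed $n$}\label{sec:fixed}

Fix integers $k>l\geq0$, put $m=k-l$, and set
\[
f(z):=\frac{\Real(z_1^k\bar z_2^{\,l})}{|z|^{2l}},\qquad u:=\log|z|-\eps f,\qquad X^\eps:=\{|z|<2:\ u<0\},
\]
with $f(0)=0$. The function $f$ is homogeneous of degree $m\geq1$, and it is harmonic on each complex line through $0$. For small $\eps>0$ the boundary $M$ of $X^\eps$ is a real-analytic radial graph, which tends to the unit sphere in $C^\infty$ as $\eps\to0$. In particular $X^\eps$ is strongly convex. We first show that $u$ agrees with its Green function $G$ to first order in $\eps$.

\begin{lemma}\label{lem:barrier}
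There is a constant $A$ such that, for all small $\eps$,
\[
u+A\eps^2(e^{2u}-1)\leq G\leq u\quad\text{in }X^\eps .
\]
In particular $|\nabla G|=|\nabla u|+O(\eps^2)$ on $M$.
\end{lemma}

\begin{proof}
On the intersection of $X^\eps$ with a complex line through $0$, the function $G-u$ is subharmonic away from $0$, is bounded above, and vanishes on the boundary. Hence $G\leq u$.

For the lower bound, let $z\in X^\eps\setminus\{0\}$ and write $\xi\in\C^n$ as $\xi=\xi'+\tau z/|z|$, with $\tau\in\C$ and $\xi'$ orthogonal to $\C z$. We have $D^{1,1}\log|z|(\xi)=|\xi'|^2/(2|z|^2)$. Since $f$ is harmonic on $\C z$ and $m\geq1$, we also have
\[
|D^{1,1}f(\xi)|\leq C|z|^{-1}\bigl(|\xi'|^2+|\xi'||\tau|\bigr),\qquad
\partial u(\xi)=\frac{\tau}{2|z|}+O(\eps|\xi|).
\]
Therefore, for small $\eps$,
\[
D^{1,1}u(\xi)\geq\frac{|\xi'|^2}{4|z|^2}-C\eps^2|\tau|^2,\qquad
e^{2u}|\partial u(\xi)|^2\geq c|\tau|^2-C\eps^2|\xi'|^2,
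\]
where $c,C>0$ do not depend on $\eps$. The complex Hessian of $v:=u+A\eps^2(e^{2u}-1)$ is
\[
D^{1,1}v(\xi)=(1+2A\eps^2e^{2u})D^{1,1}u(\xi)+4A\eps^2e^{2u}|\partial u(\xi)|^2 .
\]
This is nonnegative if $A=C/c$ and $\eps$ is small. As $v<0$ and $v\leq\log|z|+O(1)$, the function $v$ is plurisubharmonic across $0$, and $v\leq G$. The three functions $v$, $G$, $u$ vanish on $M$, so $|\nabla u|\leq|\nabla G|\leq(1+2A\eps^2)|\nabla u|$ there.
\end{proof}

\begin{prop}\label{prop:second}
As $\eps\to0$,
\[
\oint_{M}\frac{d\mu}{|\nabla G|}-2n|X^\eps|
=-2(k-l)(k+n)(l-1)\,\eps^2\oint_{S^{2n-1}}f^2\,d\mu+O(\eps^3).
\]
\end{prop}

\begin{proof}
On $M$ we have $|z|=1+\eps f+O(\eps^2)$ and $\langle z,\nabla u\rangle=1-\eps mf$. The component of $\nabla u$ orthogonal to the radial direction is $O(\eps)$. By Lemma \ref{lem:barrier},
\begin{equation}\label{factor one}
1-p|\nabla G|=\eps mf+O(\eps^2),\qquad |\nabla G|=1-(m+1)\eps f+O(\eps^2).
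\end{equation}

We turn to the Levi curvature. The space $\mathcal H$ makes an angle $O(\eps)$ with $(\C z)^\perp$, so
\[
2D^{1,1}\log|z|\big|_{\mathcal H}=|z|^{-2}I+O(\eps^2).
\]
The polynomial $z_1^k\bar z_2^{\,l}$ is harmonic of degree $k+l$, which gives
\[
\sum_jf_{j\bar j}=-l(k+n-1)\frac{f}{|z|^2}.
\]
Because $D^{1,1}f$ vanishes in the direction $z$, this is also the trace of $D^{1,1}f$ on $(\C z)^\perp$. Up to $O(\eps)$, it is the trace on $\mathcal H$. Thus
\[
\det\bigl(2D^{1,1}u|_{\mathcal H}\bigr)=1-2(n-1)\eps f+2l(k+n-1)\eps f+O(\eps^2).
\]
By \eqref{Levi} and Lemma \ref{lem:barrier}, $K|\nabla G|^{n+1}$ equals this determinant times $|\nabla G|^2$, up to $O(\eps^2)$. Since
\[
l(k+n-1)-(n-1)-(m+1)=(k+n)(l-1),
\]
we obtain
\begin{equation}\label{factor two}
1-K|\nabla G|^{n+1}=-2(k+n)(l-1)\eps f+O(\eps^2).
\end{equation}
It remains to insert \eqref{factor one} and \eqref{factor two} into Proposition \ref{main prop}.
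\end{proof}

\begin{proof}[Proof of \eqref{fixed n}]
By Lemma \ref{lem:halfplane},
\[
\oint_M\frac{d\mu}{|\nabla G|}\geq\frac1\theta\oint_Mp\,d\mu=\frac{2n}{\theta}|X|,
\]
which gives both lower bounds. For the upper bounds take $(k,l)=(4,2)$. Then $f$ is even, so $X^\eps=-X^\eps$. By Proposition \ref{prop:second}, $X^\eps$ violates \eqref{conj} for all small $\eps>0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main} for large $n$}\label{sec:large}

Let $(D,\chi,\theta)$ be either model in \eqref{models}, and fix $\eps\in(0,1/2)$. In this section $n$ is large in terms of $\eps$, the letter $C$ denotes absolute constants, and $o(1)$ refers to $n\to\infty$. Set
\[
r:=1-\frac1n,\qquad s:=1-\frac{1+\eps}{\theta n},\qquad R:=\frac sr,\qquad
L:=n^{1/100},\qquad \delta:=\frac{\log n}{L}.
\]
Note that $1<R\leq1+1/n$. Let $N:=\lceil nL^{-1/4}e^L\rceil$. Let $\ell_1,\dots,\ell_N$ be complex linear forms on $\C^n$ whose coefficients are independent Gaussians with density $\pi^{-1}e^{-|\zeta|^2}$. We consider the random convex domain
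\begin{equation}\label{random}
X:=\{z\in\C^n:\ |z|<1,\ \ell_i(z)\in D\text{ for }1\leq i\leq N\}.
\end{equation}
It is centrally symmetric when $D$ is the strip.

Our goal is to show that $G(sz)\leq\log r$ for most $z\in X$. The linear disc $\zeta\mapsto R\zeta z$ sends $r$ to $sz$, but it violates some of the constraints in \eqref{random}. We shall correct it in these constraints by a perturbation too small to disturb the others.

\subsection{Correcting one constraint}
Put $\tau:=n^{-1/3}$ and
\[
\beta_0(\zeta):=\frac{1-\zeta}{1-\zeta+\tau},\qquad \beta:=\beta_0-\beta_0(r).
\]
On $\overline\D\setminus\{1\}$ we have $\Real(1/\beta_0)\geq1$. Hence on $\overline\D$,
\begin{equation}\label{beta}
\Real\beta_0\geq|\beta_0|^2,\qquad 0<\beta_0(r)\leq n^{-2/3},\qquad|\beta|\leq2 .
\end{equation}

\begin{lemma}\label{lem:scalar}
There is a constant $\Lambda=\Lambda(\eps)$ with the following property for large $n$. If $a\in D$ and $3/4\leq|a|\leq1+\delta$, then there is a holomorphic function $b$ on $\D$ such that
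\[
b(0)=b(r)=0,\qquad Ra\zeta+b(\zeta)\in D\quad\text{for all }\zeta\in\D,
\]
and
\begin{enumerate}
\item if $\dist(a,\partial D)<n^{-3/5}$, then $|b|\leq\Lambda$;
\item otherwise $b(\zeta)=-4\delta\omega\zeta\beta(\zeta)$ for a constant $\omega$ with $|\omega|=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
When $D$ is the strip we may assume $\Real a\geq0$, by symmetry. So in both cases $\dist(a,\partial D)=1-\Real a$.

(1) Fix $\theta'$ with $\theta/(1+\eps)<\theta'<\theta$. Let $G'$ be the Green function, with pole $0$, of $D':=D\cap\{|\zeta|<\Lambda-2\}$. As $\Lambda\to\infty$, $G'$ decreases to $\log|\chi|$. By Schwarz reflection the convergence is smooth near $\zeta=1$. Since $\chi'(1)=\theta$, we can fix $\Lambda$ so that
\[
G'(\zeta)\leq-\theta'(1-\Real\zeta)\quad\text{for all $\zeta\in D'$ near }1.
\]
The assumptions on $a$ force $sa=1+o(1)$, and $1-\Real(sa)\geq1-s$. Therefore
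\[
G'(sa)\leq-\frac{\theta'(1+\eps)}{\theta n}<\log r
\]
for large $n$. By the Riemann mapping theorem there is a holomorphic $g\colon\D\to D'$ with $g(0)=0$ and $g(r)=sa$. Take $b=g-Ra\zeta$.

(2) Take $\omega=1$ if $|a-1|\leq1/4$, and $\omega=a/|a|$ otherwise. Then $|\omega-a|\leq1/4$. By the maximum principle it suffices to show that
\[
g(\zeta):=\zeta\bigl(Ra-4\delta\omega\beta(\zeta)\bigr)
\]
lies in $D$ when $|\zeta|=1$.

Suppose first that $|1-\zeta|\geq5\tau$. Then $|\beta-1|\leq1/5+n^{-2/3}\leq1/4$, so $|\omega\beta-a|\leq1/2$ and
\[
|g|\leq(R-4\delta)|a|+2\delta\leq1+\frac2n-\delta<1 .
\]

Suppose next that $|1-\zeta|<5\tau$. Then $g=a+o(1)$, so we only need to check that $\Real g<1$. If $|a-1|>1/4$, then $|a|\leq 1+\delta$ gives $\Real a\leq 31/32+o(1)$, and we are done. Otherwise $\omega=1$. Using \eqref{beta} and $|1-\zeta|\leq6\tau|\beta_0|$, we get
\begin{align*}
\Real g&\leq R\Real a-4\delta\Real\beta+2|1-\zeta|\\
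&\leq1-n^{-3/5}+n^{-1}+4\delta n^{-2/3}-4\delta|\beta_0|^2+12\tau|\beta_0|\\
&\leq1-n^{-3/5}+n^{-1}+4\delta n^{-2/3}+9\tau^2/\delta .
\end{align*}
As $\tau^2/\delta\leq n^{-2/3+1/100}=o(n^{-3/5})$, this is less than $1$.
\end{proof}

\subsection{Correcting all constraints}

\begin{lemma}\label{lem:disc}
Uniformly for $0<|z|\leq L^{-1/2}$,
\[
\PP\bigl(G(sz)\leq\log r\ \big|\ z\in X\bigr)=1-o(1).
\]
\end{lemma}

\begin{proof}
All probabilities and expectations in this proof are conditional on $z\in X$. Put $a_i:=\ell_i(z)$, and let $\ell_i'$ be the restriction of $\ell_i$ to $(\C z)^\perp\cong\C^{n-1}$. The $\ell_i'$ are independent standard Gaussian forms, independent of the $a_i$. The $a_i$ are independent. Each is a complex Gaussian of variance $|z|^2\leq1/L$, conditioned on an event of probability at least $1/2$. In particular
\[
\PP(|a_i|\geq x)\leq2e^{-Lx^2}\qquad\text{for }x\geq0 .
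\]

\emph{Step 1: counting the constraints to be corrected.}
We have $L/R^2\geq L-1$ and $(1-x)_+^2\geq1-2x$. Hence, for each integer $j\geq1$,
\begin{equation}\label{count}
\E\,\#\{i:\ R|a_i|>1-j/L\}\leq 2Ne^{-L+1+2j}\leq CnL^{-1/4}e^{2j}.
\end{equation}
Define
\[
S:=\{i:\ R|a_i|>1-1/L\},\qquad S_0:=\{i:\ \dist(a_i,\partial D)<n^{-3/5}\}\subset S .
\]
Within distance $n^{-3/5}$ of $\pm1$, the density of $\Real a_i$ is at most $C\sqrt L\,e^{-L}$. Thus $\E\,\#S_0\leq Cn^{2/5}L^{1/4}$. Also
\[
\PP\bigl(\max_i|a_i|>1+\delta\bigr)\leq2Ne^{-L-2\log n}=o(1).
\]
By Markov's inequality and \eqref{count}, with probability $1-o(1)$ we have
\begin{equation}\label{good}
\#S\leq nL^{-1/5},\qquad\#S_0\leq n^{9/20},\qquad\max_i|a_i|\leq1+\delta .
\end{equation}

For $i\notin S$ put $y_i:=1-R|a_i|\geq1/L$, and set
\[
\sigma:=L^{-21/20},\qquad Z:=\sum_{i\notin S}2e^{-y_i^2/(2\sigma^2)}.
\]
If $j\leq Ly_i<j+1$, then $y_i^2/\sigma^2\geq jL^{1/10}$. So \eqref{count} gives
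\[
\E Z\leq Cn\sum_{j\geq1}e^{2j-jL^{1/10}/2}=o(1/n).
\]
Hence $Z\leq1/n$ with probability $1-o(1)$. From now on we fix values of the $a_i$ for which this bound and \eqref{good} hold.

\emph{Step 2: the disc.}
If $S$ is empty, the linear disc $R\zeta z$ lies in $X$ and there is nothing to prove. Otherwise consider the Gaussian matrix
\[
A:=(\ell_i')_{i\in S}\colon\C^{n-1}\to\C^S .
\]
For a fixed unit vector $v\in\C^S$, the quantity $|A^*v|^2/(n-1)$ is an average of $n-1$ independent exponential variables of mean one. It lies within $1/4$ of $1$ except with probability $2e^{-n/C}$. The unit sphere of $\C^S$ has a $1/4$-net with at most $9^{2\#S}=e^{o(n)}$ points, and the norm of a Hermitian matrix is at most twice the largest absolute value of its quadratic form on such a net. So $\|AA^*/(n-1)-I\|\leq1/2$ with probability $1-o(1)$. We fix such an $A$. It has the right inverse $B:=A^*(AA^*)^{-1}$, and $\|B\|\leq2/\sqrt n$.

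For $i\in S$, let $b_i$ be the function given by Lemma \ref{lem:scalar} for $a=a_i$. Define
\[
\psi(\zeta):=B\bigl((b_i(\zeta))_{i\in S}\bigr)\in(\C z)^\perp,\qquad\varphi(\zeta):=R\zeta z+\psi(\zeta).
\]
Then $\varphi(0)=0$ and $\varphi(r)=sz$. For $i\in S$ we have $\ell_i(\varphi(\zeta))=Ra_i\zeta+b_i(\zeta)\in D$.

\emph{Step 3: the remaining constraints.}
The functions $b_i$ with $i\in S\setminus S_0$ are unimodular multiples of one function, which is bounded by $8\delta$. Grouping them together, we can write
\[
\psi(\zeta)=\sum_{j\in\{0\}\cup S_0}\lambda_j(\zeta)v_j,\qquad|\lambda_j|\leq1,
\]
where the vectors $v_j\in(\C z)^\perp$ depend only on the $a_i$ and on $A$, and
\[
|v_0|\leq8\delta\|B\|\sqrt{\#S},\qquad |v_j|\leq\Lambda\|B\|\quad(j\in S_0).
\]
By \eqref{good},
\[
\sum_j|v_j|\leq16\,\delta L^{-1/10}+2\Lambda n^{-1/20}\leq\sigma
\]
for large $n$. In particular $|\varphi|\leq RL^{-1/2}+\sigma<1$.

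For $i\notin S$ we have $\sup_{\D}|\ell_i(\psi)|\leq Y_i:=\sum_j|\ell_i'(v_j)|$. The form $\ell_i'$ is independent of everything fixed so far. A standard complex Gaussian $g$ satisfies $\E e^{|g|^2/2}=2$, so Jensen's inequality gives $\E e^{Y_i^2/(2\sigma^2)}\leq2$. Therefore
\[
\PP\bigl(Y_i\geq y_i\text{ for some }i\notin S\bigr)\leq Z\leq1/n .
\]
Outside this event, $|\ell_i(\varphi)|\leq R|a_i|+Y_i<1$ for all $i\notin S$. Then $\varphi(\D)\subset X$, and \eqref{Schwarz} gives $G(sz)\leq\log r$.
\end{proof}

\subsection{The volume estimate}

\begin{lemma}\label{lem:radius}
We have $\E\bigl|X\cap\{|z|>L^{-1/2}\}\bigr|=o(1)\,\E|X|$.
\end{lemma}

\begin{proof}
For $|z|=\rho<1$ we have $\PP(z\in X)=(1-q(\rho))^N$, where $q(\rho)=\pi^{-1/2}\int_{1/\rho}^\infty e^{-x^2}dx$ for the half-plane, and $q$ is twice this for the strip. In polar coordinates the expected volume is therefore a constant multiple of
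\[
\int_0^1W(\rho)\frac{d\rho}{\rho},\qquad W(\rho):=\rho^{2n}(1-q(\rho))^N.
\]
Put $\rho_0=L^{-1/2}$ and $\rho_1=(L+1)^{-1/2}$. The function $\rho^{-1}e^{-1/\rho^2}$ increases on $(0,1]$. So for $\rho_1\leq\rho<1$ and large $n$,
\[
\frac{\rho W'}{W}\leq2n-N\rho q'(\rho)\leq2n-\frac{nL^{1/4}}{e\sqrt\pi}\leq-2n .
\]
It follows that
\[
\int_{\rho_0}^1W\frac{d\rho}\rho\leq\frac{W(\rho_0)}{2n},\qquad
\int_{\rho_1}^{\rho_0}W\frac{d\rho}\rho\geq\frac{W(\rho_0)}2\log\Bigl(1+\frac1L\Bigr).
\]
The ratio of these integrals is $O(L/n)=o(1)$.
\end{proof}

\begin{proof}[Proof of \eqref{large n}]
By Theorem \ref{thm:Lempert}, $G(z)$ is an infimum over relatively compact analytic discs in $X$. It is therefore upper semicontinuous, hence measurable, as a function of $z$ and the forms $\ell_i$. Lemmas \ref{lem:disc} and \ref{lem:radius} and Fubini's theorem give
\[
\E\bigl|\{z\in X:\ G(sz)\leq\log r\}\bigr|\geq(1-o(1))\,\E|X| .
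\]
So some realization of $X$ satisfies
\[
\bigl|\{G\leq\log r\}\bigr|\geq(1-o(1))\,s^{2n}|X| .
\]
Let $c$ denote $c_n$ if $D$ is the half-plane, and $c_n^{\sym}$ if $D$ is the strip. By Lemma \ref{lem:sublevel}, the left-hand side is at most $r^c|X|\leq e^{-c/n}|X|$. Since $s^{2n}\to e^{-2(1+\eps)/\theta}$, we conclude that
\[
\limsup_{n\to\infty}\frac cn\leq\frac{2(1+\eps)}\theta .
\]
Now let $\eps\to0$ and use the lower bound $c\geq2n/\theta$ from \eqref{fixed n}.
\end{proof}

\section{Proof of Theorem \ref{thm:pscx}}\label{sec:pscx}

\begin{proof}[Proof of Theorem \ref{thm:pscx}]
Choose an integer $d>\max(n,2n/c)$. Set $Q(z):=z_1^d+\dots+z_n^d$ and $Y:=\{|Q|<1\}$. By Euler's identity, $0$ is a regular value of $Q\colon S^{2n-1}\to\C$. Since $2n/d<2$, it follows that
\[
|Y|=\frac1{2n}\oint_{S^{2n-1}}|Q|^{-2n/d}\,d\mu<\infty .
\]
As $n\geq2$, there is a point $w$ with $Q(w)=0$ and $0<|w|<1$. The domains
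\[
Y_j:=\{|Q|^2+|z|^2/j<1\},\qquad j\geq1,
\]
are bounded, star-shaped and strongly pseudoconvex, with real-analytic boundary. They contain $w$ and increase to $Y$. Their Green functions $G_j$ with pole $w$ satisfy $G_j\geq\log|Q|$. They decrease to a negative plurisubharmonic function $u$ on $Y$, with $u\leq\log|z-w|+O(1)$ near $w$.

We claim that $u=\log|Q|$ wherever $Q\neq0$. For $0<|\zeta|<1$, the projective closure of $\{Q=\zeta\}$ is a smooth connected hypersurface of dimension $n-1\geq1$. The restriction of $u$ to $\{Q=\zeta\}$ is bounded above, so it extends plurisubharmonically to this compact manifold and is constant. Thus $u=v\circ Q$ on $\{Q\neq0\}$. Composing with local holomorphic sections of $Q$, we see that $v$ is a negative subharmonic function on $\D\setminus\{0\}$. Since $dQ(w)\neq0$, there is also a local section through $w$, which gives $v(\zeta)\leq\log|\zeta|+O(1)$ near $0$. The maximum principle yields $v\leq\log|\zeta|$, and the claim follows.

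By monotone convergence and the homogeneity of $Q$,
\[
\lim_{j\to\infty}\frac{|\{G_j<-1\}|}{|Y_j|}=\frac{|\{|Q|<e^{-1}\}|}{|Y|}=e^{-2n/d}>e^{-c}.
\]
So $X=Y_j$ has the required property for large $j$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} P.~{\AA}hag and R.~Czy\.z, \emph{On the B{\l}ocki--Zwonek conjectures and beyond}, Arch. Math. \textbf{105} (2015).

\bibitem{ACL} P.~{\AA}hag, R.~Czy\.z and P.~H.~Lundow, \emph{A counterexample to a conjecture by B{\l}ocki--Zwonek}, Exp. Math. \textbf{27} (2018).

\bibitem{Bl13} Z.~B{\l}ocki, \emph{Suita conjecture and the Ohsawa--Takegoshi extension theorem}, Invent. Math. \textbf{193} (2013), 149--158.

\bibitem{Bl14} Z.~B{\l}ocki, \emph{A lower bound for the Bergman kernel and the Bourgain--Milman inequality}, Geometric Aspects of Functional Analysis, Lecture Notes in Math. 2116, Springer, 2014, 53--63.

\bibitem{BZ} Z.~B{\l}ocki and W.~Zwonek, \emph{Estimates for the Bergman kernel and the multidimensional Suita conjecture}, New York J. Math. \textbf{21} (2015), 151--161.

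\bibitem{CW} J.~S.~Case and Y.~Wang, \emph{A fully nonlinear Sobolev trace inequality}, arXiv preprint, 2016.

\bibitem{Dem} J.-P.~Demailly, \emph{Mesures de Monge--Amp\`ere et mesures pluriharmoniques}, Math. Z. \textbf{194} (1987), 519--564.

\bibitem{Gl} E.~D.~Gluskin, \emph{Diameter of the Minkowski compactum is approximately equal to $n$}, Funct. Anal. Appl. \textbf{15} (1981), 57--58.

\bibitem{JP} M.~Jarnicki and P.~Pflug, \emph{Invariant Distances and Metrics in Complex Analysis}, 2nd ed., de Gruyter, 2013.

\bibitem{Lem} L.~Lempert, \emph{La m\'etrique de Kobayashi et la repr\'esentation des domaines sur la boule}, Bull. Soc. Math. France \textbf{109} (1981), 427--474.

\bibitem{Naz} F.~Nazarov, \emph{The H\"ormander proof of the Bourgain--Milman theorem}, Geometric Aspects of Functional Analysis, Lecture Notes in Math. 2050, Springer, 2012, 335--343.

\bibitem{WX} Y.~Wang and H.~Xu, \emph{The Dirichlet principle for the complex $k$-Hessian functional}, arXiv preprint, 2020.

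\end{thebibliography}

\end{document}
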